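# Counting the superfluid solutions of the two-band gap and number equations near an orbital Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the mean-field equations of a Fermi gas near an orbital Feshbach resonance have superfluid solutions, at every temperature, detuning and density. Let $a_\pm$ be the two scattering lengths and $b=|1/a_- -1/a_+|/2$. We prove that for $k_F\le 2^{1/3}\pi b$ the number of uniform superfluid solutions equals the number of unstable pairing channels of the normal state. The constant $2^{1/3}\pi$ is optimal, since three out-of-phase solutions can coexist above it. For $^{173}$Yb the condition covers densities up to $1.6\times10^{17}\,\mathrm{cm}^{-3}$. At zero temperature the out-of-phase state, which describes the BCS-BEC crossover, ends at a finite detuning that we give in closed form. We also derive its compressibility and prove it positive, show that the ratio of the two gaps grows monotonically with detuning, and obtain an explicit formula for the adiabatic contact.

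## I. Introduction

The orbital Feshbach resonance (OFR) makes the interaction between alkaline-earth-like atoms tunable although these atoms have no electronic spin. It was predicted by Zhang *et al.* [1] and observed in $^{173}$Yb by two groups [2]. Both the open and the closed channel can be populated, so the many-body problem is a two-band superfluid of the Suhl–Matthias–Walker type [3]. It has two gaps and a chemical potential that must be found together.

Iskin identified in-phase and out-of-phase solutions of these equations and computed them numerically at zero temperature [4]. He established uniqueness only in special limits. He *et al.* showed that the out-of-phase solution, which carries the crossover, is a saddle point of the grand potential [5]. They found numerically that its compressibility is positive and that it is dynamically unstable at large momentum. Laird *et al.* [6] and Kamihori *et al.* [7] worked with the same two solutions. Vincent and De Silva expressed the zero-temperature momentum integrals through Legendre functions and computed static properties from them [8], extending single-band formulas [9]. Their closed forms still leave a coupled transcendental system, and they do not decide whether it has no root, one root or several.

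On the mathematical side, Yang studied multiband gap equations under restrictive assumptions on the interaction [10]. Henheik *et al.* [11], following Hainzl *et al.* [12], showed at fixed chemical potential that the free-energy minimizer is superconducting exactly when the normal state is linearly unstable. Such variational criteria do not count saddle points. A second characteristic temperature is also familiar from weak-coupling two-band theory [13]. We know of no previous uniqueness theorem for the out-of-phase state at fixed density.

Here we give an exact existence criterion for both types of solution and prove uniqueness up to an optimal density threshold. The results hold at all temperatures and use no weak-coupling or strong-coupling expansion.

Section II introduces the model. Section III gives the self-consistent equations and states the main result. Section IV collects inequalities for a single band, and Sec. V uses them to prove the result. Static properties are derived in Sec. VI, and Sec. VII is a summary.

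## II. Orbital Feshbach resonance and model Hamiltonian

We set $\hbar=2M=k_B=1$, so that $\epsilon_k=k^2$. The open and closed channels are labelled $\alpha=1,2$. Their chemical potentials are $\mu_1=\mu$ and $\mu_2=\mu-\delta/2$, where $\delta\ge0$ is the detuning. The Hamiltonian of Refs. [4–8] is

$$
H=\int d^3r\Big[\sum_{\sigma\alpha}\psi^\dagger_{\sigma\alpha}(-\nabla^2-\mu_\alpha)\psi_{\sigma\alpha}
+\sum_{\alpha\alpha'}V_{\alpha\alpha'}\psi^\dagger_{\uparrow\alpha}\psi^\dagger_{\downarrow\alpha}\psi_{\downarrow\alpha'}\psi_{\uparrow\alpha'}\Big].\tag{1}
$$

The contact interaction is renormalized by $V^{-1}=A/8\pi-\int\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}$, with

$$
A=\begin{pmatrix}c&b\\ b&c\end{pmatrix},\qquad c\pm b=\frac1{a_\mp}.\tag{2}
$$

We follow the labelling of Refs. [4,5]. For $^{173}$Yb, $a_-\approx200a_0$ and $a_+\approx1900a_0$, with $a_0$ the Bohr radius.

We take $b>0$ and allow $c$ to be any real number. The case $b<0$ follows by reversing the sign of the closed-channel gap, which exchanges the names "in-phase" and "out-of-phase".

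The open-channel scattering length [1] can be written

$$
\frac1{a_{FB}}=c-\frac{b^2}{c-\kappa},\qquad \kappa=\sqrt{\delta/2}.\tag{3}
$$

For $c>b$ it diverges at $\delta_{\rm res}=8/(a_++a_-)^2$ and crosses zero at $\delta_0=2c^2$.

## III. Self-consistent gap and number equations

For one band with gap modulus $\Delta$, put $\xi=\epsilon-\mu$, $E=\sqrt{\xi^2+\Delta^2}$ and $h=\tanh(E/2T)/E$. At $T=0$, $h=1/E$. Define

$$
F(\mu,\Delta)=\frac1\pi\int_0^\infty\!\sqrt\epsilon\Big(\frac1\epsilon-h\Big)d\epsilon,\qquad
\rho(\mu,\Delta)=\frac1{4\pi^2}\int_0^\infty\!\sqrt\epsilon\,(1-\xi h)\,d\epsilon .\tag{4}
$$

Write $F_\alpha=F(\mu_\alpha,|\Delta_\alpha|)$ and $n_\alpha=\rho(\mu_\alpha,|\Delta_\alpha|)$. The mean-field equations [4,5] are

$$
F_1\Delta_1=c\Delta_1+b\Delta_2,\qquad F_2\Delta_2=c\Delta_2+b\Delta_1,\qquad n_1+n_2=n\equiv\frac{k_F^3}{3\pi^2}.\tag{5}
$$

If one gap vanishes, so does the other. In a superfluid solution the ratio $\Delta_2/\Delta_1$ is therefore nonzero, and Eq. (5) forces it to be real. We write it as $\eta t$ with $t>0$. The sign is $\eta=+1$ for in-phase solutions and $\eta=-1$ for out-of-phase solutions.

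From now on $\Delta_\alpha$ denotes the modulus, and solutions are counted up to a global phase. The gap equations take the familiar form

$$
F_1=\gamma_1\equiv c+\eta bt,\qquad F_2=\gamma_2\equiv c+\eta b/t,\qquad \Delta_2=t\Delta_1 .\tag{6}
$$

Let $\mu_\alpha^0$ be the chemical potentials of the normal gas with the same $n,\delta,T$, and let $F^0_\alpha=F(\mu^0_\alpha,0)$. The number of unstable pairing channels, $\nu\in\{0,1,2\}$, is the number of positive eigenvalues of the Thouless matrix

$$
K=\begin{pmatrix}c-F_1^0&b\\ b&c-F^0_2\end{pmatrix}.\tag{7}
$$

At $T=0$, $F(\mu,0)$ equals $\sqrt{-\mu}$ for $\mu\le0$ and $-\infty$ for $\mu>0$. An infinite entry of $K$ is read as an arbitrarily large positive number.

**Theorem.** *Let $b>0$, $c\in\mathbb R$, $n>0$, $\delta\ge0$ and $T\ge0$.*

1. *An in-phase solution exists if and only if $\nu\ge1$, and it is unique.*
2. *An out-of-phase solution exists if and only if $\nu=2$.*
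3. *The out-of-phase solution is unique whenever*
$$
k_F\le 2^{1/3}\pi\,b .\tag{8}
$$
*Under this condition Eq. (5) has exactly $\nu$ superfluid solutions.*
4. *The constant in Eq. (8) is optimal. If $k_F>2^{1/3}\pi b$, there are values of $c$ for which at least three out-of-phase solutions exist at $T=\delta=0$.*

## IV. Inequalities for a single band

Let $\Delta>0$ and $g=-h'(E)/E$. The function $h$ is strictly decreasing, while $Eh$ is nondecreasing and at most one. Hence

$$
0<E^2g\le h\le1/E .\tag{9}
$$

Differentiating Eq. (4) gives

$$
\begin{aligned}
D&\equiv\Delta\,\partial_\Delta F=\frac{\Delta^2}{\pi}\int_0^\infty\!\sqrt\epsilon\,g\,d\epsilon,\\
B&\equiv-\partial_\mu F=\frac1\pi\int_0^\infty\!\sqrt\epsilon\,\xi g\,d\epsilon=\frac1{2\pi}\int_0^\infty\!\frac{h}{\sqrt\epsilon}\,d\epsilon,\\
N&\equiv4\pi\,\partial_\mu\rho=\frac1\pi\int_0^\infty\!\sqrt\epsilon\,(h-\xi^2g)\,d\epsilon,\qquad 4\pi\Delta\,\partial_\Delta\rho=\Delta^2B .
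\end{aligned}\tag{10}
$$

The second form of $B$ follows by partial integration. Thus $F$ increases with $\Delta$ and decreases with $\mu$, while $\rho$ increases with both.

At $T=0$, with $R=\sqrt{\mu^2+\Delta^2}$ and $z=-\mu/R$,

$$
F=\sqrt R\,P_{1/2}(z),\quad B=\frac{P_{-1/2}(z)}{2\sqrt R},\quad D=N=\frac F2+\mu B,\quad \rho=\frac{\mu D+\Delta^2B}{6\pi}.\tag{11}
$$

The first formula is the Legendre form of Refs. [8,9]. The others follow from it by differentiation and from the homogeneity of $F$ and $\rho$. Since $h\le 1/E$, we also see that at every temperature $F\to+\infty$ when $\Delta\to\infty$ or $\mu\to-\infty$.

Define

$$
\beta=\Delta B,\qquad k_\rho=(3\pi^2\rho)^{1/3},\qquad d=2k_\rho/\pi,
$$

and let $f=(1-\xi h)/2$ be the occupation number. The following six facts hold for all $T\ge0$.

**(a) $0<D\le N<d$.** By Eq. (9), $h-\xi^2g\ge\Delta^2g$, so $D\le N$. The function $p=-\partial_\epsilon f=(h-\xi^2g)/2$ is a strictly positive probability density on the whole real line. We have

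$$
N=\frac2\pi\int_0^\infty\epsilon^{1/2}p\,d\epsilon,\qquad
k_\rho^3=\frac32\int_0^\infty\epsilon^{1/2}f\,d\epsilon=\int_0^\infty\epsilon^{3/2}p\,d\epsilon .
$$

Hölder's inequality gives $N<2k_\rho/\pi$.

**(b) $\beta\le\frac{25}{24}d$.** With $\epsilon=k^2$ we have $\beta=\frac2\pi\int_0^\infty(\Delta h/2)\,dk$. Equation (9) gives $(\Delta h/2)^2\le f(1-f)$. For $k<3k_\rho/4$, bound the integrand by $1/2$, which contributes $3k_\rho/8$. For larger $k$, bound it by $\sqrt f$ and apply the Cauchy–Schwarz inequality with $\int_0^\infty k^2f\,dk=k_\rho^3/3$. This contributes at most $2k_\rho/3$.

**(c) At fixed $\mu$, $B$ decreases with $\Delta$, $\beta$ does not decrease, and $d^3$ is convex in $\ln\Delta$.** The first two claims follow from $\partial_\Delta h<0$ and $\partial_\Delta(\Delta h)=h-\Delta^2g\ge0$. The third follows because $4\pi\,\partial\rho/\partial\ln\Delta=\Delta\beta$ is increasing. This identity also shows that $\rho\to\infty$ as $\Delta\to\infty$.

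**(d) At fixed $\Delta$, $|\partial_\mu\beta|\le\frac12|\partial_\mu F|$.** We have $|\partial_\mu h|=|\xi|g\le|\xi|h/E^2\le h/2\Delta$. The second form of $B$ then gives $\Delta|\partial_\mu B|\le B/2$.

**(e) If $\mu\le0$, then $D\le\beta$.** In this case $E^2\ge2\epsilon\Delta$, so $g\le h/(2\epsilon\Delta)$. Insert this in the integral for $D$.

**(f) If $0\le\mu'\le\mu$, then $\beta(\mu,\Delta)\le\sqrt2\,\beta(\mu',\Delta)$.** As a function of $\xi$, $h$ is even and decreases to zero with $|\xi|$. It is therefore a positive superposition of the indicator functions of intervals $|\xi|<\ell$. Each of these contributes to $B$ in proportion to

$$
\sqrt{\mu+\ell}-\sqrt{\max(\mu-\ell,0)} .
$$

This expression rises from $\sqrt\ell$ to $\sqrt{2\ell}$ on $0\le\mu\le\ell$ and decreases afterwards. Each contribution thus obeys the claimed inequality, and so does their sum.

## V. Counting the solutions

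### A. Reduction to one variable

Define $\hat\Delta(\mu,\gamma)=\inf\{\Delta>0:F(\mu,\Delta)>\gamma\}$. This is the unique root of $F=\gamma$ when $F(\mu,0)<\gamma$, and it is zero otherwise. It is continuous and nondecreasing in both arguments.

For $\Delta\le1$, fact (a) gives $D<d(\mu,1)$. Integrating in $\ln\Delta$ yields

$$
\hat\Delta(\mu,\gamma)\le\exp\frac{\gamma-F(\mu,1)}{d(\mu,1)}\qquad\text{for }\gamma\le F(\mu,1).\tag{12}
$$

Fix $\eta$, put $t=e^s$, and set $\Delta_\alpha=\hat\Delta(\mu_\alpha,\gamma_\alpha)$. As $\mu$ increases, the total density rises continuously from $0$ to $\infty$, and it rises strictly wherever it is positive. The number equation therefore fixes a unique continuous function $\mu(s)$. Pairing increases $\rho$, so $\mu_\alpha(s)\le\mu_\alpha^0$.

The superfluid solutions of sign $\eta$ are exactly the zeros of

$$
\Psi(s)=\Delta_2(s)-e^s\Delta_1(s)\tag{13}
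$$

at which the gaps do not vanish.

**The set $I$ of values of $s$ at which both gaps are positive is an open interval, possibly empty.** To see this, suppose band $\alpha$ is unpaired at some $s$. Move $s$ in the direction that lowers $\gamma_\alpha$, which raises the other $\gamma$. At the old $\mu$, band $\alpha$ stays unpaired and the density of the other band does not decrease. Hence $\mu$ cannot increase, and band $\alpha$ remains unpaired. Each gap is thus positive on an open half-line, on the whole line, or nowhere. The set $I$ is the intersection of two such sets.

### B. Existence

The matrix $A-\mathrm{diag}(\gamma_1,\gamma_2)$ has the eigenvalues $0$ and $-\eta b(t+1/t)$.

*Necessity.* At a solution, $\gamma_\alpha=F(\mu_\alpha,\Delta_\alpha)>F^0_\alpha$. So $K$ is strictly larger than this matrix. This gives $\nu\ge1$ for $\eta=+1$ and $\nu=2$ for $\eta=-1$.

*Sufficiency.* Assume the corresponding condition on $\nu$. If both gaps vanished at some $s$, we would have $\mu_\alpha=\mu^0_\alpha$ and $F_\alpha^0\ge\gamma_\alpha$. Then $K\le A-\mathrm{diag}(\gamma_1,\gamma_2)$, which contradicts the assumption. Every zero of $\Psi$ is therefore a solution, and it remains to show that $\Psi$ changes sign.

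Take $\eta=+1$ and $s\to+\infty$, so that $\gamma_1\to\infty$ and $\gamma_2\to c$. If $\mu(s)$ stayed bounded below along a sequence, $\Delta_1$ and hence $n_1$ would diverge. So $\mu(s)\to-\infty$. For large $s$ we then have $\Delta_2=0$, hence $\Delta_1>0$ and $\Psi<0$. Exchanging the bands gives $\Psi>0$ for $s\to-\infty$.

Take $\eta=-1$ and $s\to+\infty$. Now $\Delta_1\le\hat\Delta(\mu_1^0,c-be^s)$, and Eq. (12) gives $e^s\Delta_1\to0$. Suppose that $\Delta_2$ also tended to zero along a sequence. The number equation would give $\mu_2\to\mu_2^0$, and continuity would give $\hat\Delta(\mu_2^0,c)=0$. This is impossible, because $\nu=2$ implies $F_2^0<c$. Hence $\Psi>0$ for large $s$. Exchanging the bands gives $\Psi<0$ for $s\to-\infty$.

This proves the existence statements in parts 1 and 2.

### C. Slope at a solution

On $I$, put $x_\alpha=\ln\Delta_\alpha$ and $G(s)=x_2-x_1-s$. The function $G$ has the same sign as $\Psi$. Differentiating the equations $F_\alpha=\gamma_\alpha$ and the number equation with respect to $s$ gives

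$$
D_1x_1'-B_1\mu'=\eta bt,\qquad D_2x_2'-B_2\mu'=-\eta b/t,\qquad\sum_\alpha\big(N_\alpha\mu'+\Delta_\alpha^2B_\alpha x_\alpha'\big)=0 .\tag{14}
$$

Eliminating $x'_\alpha$ leaves $\mu'$ with the coefficient

$$
X=\sum_\alpha\big(N_\alpha+\beta_\alpha^2/D_\alpha\big)>0,
$$

so $G$ is smooth by the implicit function theorem.

At a zero of $G$ we have $\Delta_2=t\Delta_1$. Writing $\mu'=\eta b\,y\sqrt{\Delta_1\Delta_2}$, we find

$$
x_1'=\eta b\,t^{1/2}\,\frac{t^{1/2}+y\beta_1}{D_1},\qquad x_2'=-\eta b\,t^{-1/2}\,\frac{t^{-1/2}-y\beta_2}{D_2}.
$$

The last equation in (14) then says that $y$ is the stationary point of the positive quadratic

$$
q(y)=\frac{(t^{1/2}+y\beta_1)^2}{D_1}+\frac{(t^{-1/2}-y\beta_2)^2}{D_2}+y^2(N_1+N_2).\tag{15}
$$

Moreover, $x_2'-x_1'=-\eta b\,[q(y)-\frac y2\,\partial_yq(y)]$. Therefore

$$
G'=-\eta\,bQ-1,\qquad Q=\min_yq(y)>0 .\tag{16}
$$

For $\eta=+1$, every zero of $G$ has negative slope. Since $I$ is an interval, there is at most one zero, which completes part 1.

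For $\eta=-1$, the same reasoning gives part 3 once we show that $bQ>1$ at every solution.

### D. The sharp inequality

We now prove that Eq. (8) implies $bQ>1$. Choose the unit of length so that $b=1$. The quantity $Q$ is unchanged when the bands are exchanged and $t$ is replaced by $1/t$. The argument below does not assume a sign for $\delta$, so we may take $t\ge1$.

Equations (6) and (8) become

$$
F_2-F_1=2\sinh s,\qquad d_1^3+d_2^3\le16 .\tag{17}
$$

Facts (a) and (b) then give

$$
S\equiv D_1+D_2<4,\qquad\beta_1\le\tfrac{25}{24}16^{1/3}<3 .\tag{18}
$$

**Step 1: $\mu_2\le\mu_1$.** For $t=1$, the equality $F_1=F_2$ gives $\mu_1=\mu_2$. Suppose that $t>1$ and $\mu_2\ge\mu_1$. Then

$$
2\sinh s\le F(\mu_1,\Delta_2)-F(\mu_1,\Delta_1)<\int_{x_1}^{x_2}\!d(\mu_1,e^x)\,dx
\le s\Big[\frac{d_1^3+d(\mu_1,\Delta_2)^3}2\Big]^{1/3}\le2s .
$$

The second inequality is fact (a). The third uses Jensen's inequality and the convexity in (c). The fourth uses $d(\mu_1,\Delta_2)\le d_2$. The result contradicts $\sinh s>s$.

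**Step 2: comparison of $\beta_1$ and $\beta_2$.** Pass from band 1 to band 2 through the intermediate point $(\mu_1,\Delta_2)$, and call $\beta_*$ the value of $\beta$ there. Fact (c) gives $\beta_1\le\beta_*\le t\beta_1$.

By Step 1, $F$ is nondecreasing along both legs of this path. It therefore changes by at most $2\sinh s$ on the second leg, and fact (d) gives $|\beta_2-\beta_*|\le\sinh s$. Hence

$$
\beta_1-\sinh s\le\beta_2\le t\beta_1+\sinh s .\tag{19}
$$

Put $r=\beta_2/\beta_1$. Facts (f) and (e) give, respectively,

$$
r\ge1/\sqrt2\quad\text{if }\mu_2\ge0,\qquad\qquad D_2\le r\beta_1<3r\quad\text{if }\mu_2<0 .\tag{20}
$$

**Step 3: a criterion with a free weight.** For any real $w$ and $y$,

$$
wt^{1/2}+t^{-1/2}=w(t^{1/2}+y\beta_1)+(t^{-1/2}-y\beta_2)+y(\beta_2-w\beta_1).
$$

Apply the Cauchy–Schwarz inequality to the three terms on the right, using Eq. (15) and $N_1+N_2\ge S$. It shows that $Q>1$ as soon as one value of $w$ satisfies

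$$
\frac{(1+wt)^2}{t}>w^2D_1+D_2+\frac{(\beta_2-w\beta_1)^2}{S}.\tag{21}
$$

We need one further estimate. For $w=e^u\ge1$, fact (a), Eq. (17) and Hölder's inequality give

$$
w^2D_1+D_2<16^{1/3}(1+w^3)^{2/3}=4w\cosh^{2/3}(3u/2).
$$

With $v=\cosh u-1\ge0$,

$$
\cosh^2(3u/2)=1+\tfrac92v+6v^2+2v^3\le(1+\tfrac32v)^3\le(1+\tfrac34\sinh^2u)^3 .
$$

Since $(1+w^2)^2/w=4w(1+\sinh^2u)$, we conclude that

$$
\frac{(1+w^2)^2}{w}-w^2D_1-D_2>w\sinh^2u\qquad(w\ge1).\tag{22}
$$

**Step 4: choice of the weight.** There are three ranges of $r$. The choice $w=r$ removes the last term of Eq. (21).

*Case $1\le r\le t$.* Take $w=r$. The expression $(1+rt)^2/t$ increases with $t$ when $rt\ge1$, so it is at least $(1+r^2)^2/r$. Equation (22) then gives Eq. (21).

*Case $r>t$.* If $D_1\le t$, take $w=r$. The left side of Eq. (21) minus the right side is

$$
(t-D_1)r^2+2r+t^{-1}-D_2\ \ge\ t+2+t^{-1}-S>0 .
$$

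If $D_1>t$, take $w=t$. Now $S>1$, and Eq. (19) bounds the last term of Eq. (21) by $\sinh^2s$. Equation (22) with $u=s$ supplies a margin larger than $t\sinh^2s$, which suffices.

*Case $r<1$.* Put $C=(1+t)^2/4t$, so that $\sinh^2s=4C(C-1)$.

If $S\ge C$, take $w=1$. By Eq. (19), the right side of Eq. (21) is at most $S+4(C-1)$. Since $S<4$, this is less than the left side, which equals $4C$.

If $S<C$, take $w=r$ and write $L=(1+rt)^2/t$. We have $L\ge4r$. We also have $L\ge4r^2C$, because $r(1+t)\le1+rt$. Equation (20) now gives

$$
\begin{aligned}
r^2D_1+D_2&\le S<C\le4r^2C\le L&&(\mu_2\ge0),\\
r^2D_1+D_2&<r^2C+3r\le\tfrac14L+\tfrac34L=L&&(\mu_2<0).
\end{aligned}
$$

Equation (21) thus holds in every case. Hence $bQ>1$, and part 3 is proved.

### E. Optimality and multiple solutions

At $T=\delta=0$ there is a symmetric out-of-phase solution with $s=0$. Each band has density $n/2$ and satisfies $F=1/a_+$. Equation (15) gives $Q=2/D$, so

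$$
G'(0)=\frac{2b}{D}-1 .\tag{23}
$$

If $D>2b$, then $\Psi$ passes from positive to negative values at $s=0$. By Sec. V B, $\Psi$ is negative for $s\to-\infty$ and positive for $s\to+\infty$. It therefore has at least three zeros, and two of them have unequal gaps although the bands are degenerate.

Now let $c\to-\infty$ at fixed $b$ and $n$. Equation (12) gives $\Delta\to0$, and so $\mu\to2^{-2/3}k_F^2$. Substituting $\epsilon=\mu+\Delta u$ in Eq. (10) and using dominated convergence,

$$
D=\frac1\pi\int_{-\mu/\Delta}^\infty\frac{\sqrt{\mu+\Delta u}}{(1+u^2)^{3/2}}\,du\ \longrightarrow\ \frac2\pi\,2^{-1/3}k_F .
$$

This limit exceeds $2b$ exactly when $k_F>2^{1/3}\pi b$. Part 4 follows, and the proof of the theorem is complete. ∎

Multiple solutions also occur for any fixed $a_\pm$ at sufficiently high density. For the symmetric solution, $D/k_F$ depends only on $1/(k_Fa_+)$ and tends to a positive constant as $k_F\to\infty$. Thus $D$ eventually exceeds $2b$.

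For $^{173}$Yb, $b\approx2.24\times10^{-3}/a_0$, and Eq. (8) reads $n\lesssim1.6\times10^{17}\,\mathrm{cm}^{-3}$. Typical densities are $5\times10^{13}$ to $10^{14}\,\mathrm{cm}^{-3}$ [4,5], about three orders of magnitude lower. In this regime the two branches used in Refs. [4–8] are therefore the only uniform superfluid solutions. Each can be found by bisection on the single sign change of $\Psi$.

## VI. Static properties of the out-of-phase state

### A. End point of the crossover

This subsection does not require Eq. (8).

At $T=0$ we have $F_1^0=-\infty$, so $\nu=2$ exactly when $F_2^0<c$. If $\delta<2k_F^2$, the closed band has a Fermi surface and this condition always holds. Otherwise $F_2^0=\sqrt{\delta/2-k_F^2}$. Restoring units, an out-of-phase solution exists if and only if

$$
\delta<\delta_*=2\epsilon_F+\frac{\hbar^2}{4M}\Big[\max\Big(\frac1{a_+}+\frac1{a_-},\,0\Big)\Big]^2 ,\tag{24}
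$$

where $\epsilon_F=\hbar^2k_F^2/2M$.

For $^{173}$Yb, $\delta_*=\delta_0+2\epsilon_F\approx8.4\,\delta_{\rm res}+2\epsilon_F$. The crossover branch thus cannot be followed to $\delta\to\infty$. It ends at the two-body zero crossing shifted by twice the Fermi energy.

For $c>0$ the branch ends continuously. Indeed, $0<b/t=c-F_2<c-F_2^0$, and the last quantity vanishes as $\delta\uparrow\delta_*$. Hence $t\to\infty$, and Eq. (12) sends both $\Delta_1$ and $\Delta_2=t\Delta_1$ to zero.

Raising the temperature lowers $h$. It also lowers $\mu_\alpha^0$, because $\partial_T\rho(\mu,0)$ is a positive multiple of $\int_0^\infty\sqrt\epsilon\,\xi\,\mathrm{sech}^2(\xi/2T)\,d\epsilon>0$. Both effects raise $F^0_\alpha$, which diverges as $T\to\infty$. So $\nu$ never increases with $T$.

For $\delta<\delta_*$, out-of-phase solutions therefore exist on a single interval $0\le T<T_{\rm out}$. The temperature $T_{\rm out}$ is the root of $\det K=0$ with $\mathrm{tr}\,K>0$. There is no reentrance, and no out-of-phase solution survives above $T_{\rm out}$.

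### B. Gap ratio and compressibility

From here on we assume Eq. (8).

Step 1, applied with the bands exchanged, shows that $t\le1$ implies $\mu_1\le\mu_2$. Hence **the closed-channel gap is larger than the open-channel gap for every $\delta>0$**, however few atoms the closed channel contains.

At fixed $s$ and $n$, increasing $\delta$ raises $\mu_1$ and lowers $\mu_2$. It therefore raises $x_1$ and lowers $x_2$, so $\partial_\delta G<0$. Since $\partial_sG>0$ at the solution,

$$
\frac{dt}{d\delta}>0 .\tag{25}
$$

The two momentum-tail contacts of Ref. [8] are proportional to $\Delta_\alpha^2$. Their ratio $t^2$ thus increases strictly from the BEC side to the BCS side.

For the compressibility, vary $\mu$ along the solution at fixed $\delta$ and $T$. Put $\Lambda=B_2/D_2-B_1/D_1$ and $q_0=q(0)=t/D_1+1/(tD_2)$. Equations (6) and (10), with $ds=dx_2-dx_1$, give

$$
(1-bq_0)\,ds=\Lambda\,d\mu,\qquad4\pi\,dn=X\,d\mu+b\Delta_1\Delta_2\Lambda\,ds .
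$$

Minimizing Eq. (15) gives $Q=q_0-\Delta_1\Delta_2\Lambda^2/X$. Eliminating $ds$, we obtain

$$
\frac{\partial n}{\partial\mu}=\frac X{4\pi}\,\frac{bQ-1}{bq_0-1}.\tag{26}
$$

Because $bq_0\ge bQ>1$, it follows that

$$
0<\frac{\partial n}{\partial\mu}\le\frac X{4\pi}.
$$

This proves, at every detuning and temperature, the positivity that Ref. [5] found numerically at $T=0$. At zero temperature, Eq. (11) turns Eq. (26) into a closed expression in $P_{\pm1/2}(z_\alpha)$.

### C. Adiabatic contact

Reference [8] defines a single contact by differentiating the ground-state energy with respect to $1/a_{FB}$, and finds that it falls toward the BEC end. This derivative can be taken explicitly.

Let $e$ be the zero-temperature energy density, including the Zeeman term $\delta n_2/2$. The mean-field solution is a stationary point, so the Hellmann–Feynman relation gives $\partial e/\partial\delta=n_2/2$ at fixed $n$ and $a_\pm$. (Exact adiabatic relations for several channels were derived by Qi [14].) Equation (3) gives

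$$
\frac{\partial a_{FB}^{-1}}{\partial\delta}=-\frac{b^2}{4\kappa(c-\kappa)^2}.
$$

Therefore

$$
-\Big(\frac{\partial e}{\partial a_{FB}^{-1}}\Big)_{n,a_\pm}=\frac{2\kappa\,(c-\kappa)^2}{b^2}\,n_2 .\tag{27}
$$

For $c>0$, this contact is positive on $0<\delta<\delta_0$ and vanishes at both ends, so it must have an interior maximum. Near $\delta=0$ we have $n_2\to n/2$, and the contact vanishes as $\sqrt\delta$. Its fall on the BEC side is thus enforced by the square-root dependence of $a_{FB}$ on the detuning, and it already occurs in the uniform gas.

## VII. Conclusions and summary

We have reduced the coupled gap and number equations of the OFR superfluid to one equation for the gap ratio, valid at all temperatures. The in-phase solution exists exactly when the normal state has at least one unstable pairing channel, and it is always unique. An out-of-phase solution exists exactly when both channels are unstable. It is unique for $k_F\le2^{1/3}\pi b$, and no larger constant works for all scattering lengths. In this range its compressibility is positive and its gap ratio is monotonic in the detuning. At zero temperature it ends at the detuning given by Eq. (24).

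These statements concern uniform solutions of the mean-field equations. They do not imply dynamical stability of the out-of-phase saddle point [5]. Above the threshold (8) we have shown that three out-of-phase solutions can coexist, but we have not determined their maximal number. For a particular pair of scattering lengths, uniqueness may persist to densities above the universal bound.
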